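\documentclass{PoS}
\usepackage{amsmath}

\title{Critical Conformal Complex Singlet Extensions of the Standard Model: Stable Symmetry Breaking and a Three-Generation Leptophobic $Z'$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\ShortTitle{Critical Conformal Complex Singlet Extensions of the Standard Model}

\abstract{We solve the asymptotic safety boundary value problem of the conformal complex singlet model with a gauged $U(1)'$, at one loop and for arbitrary charges at weak $U(1)'$ coupling. Positivity of the running potential requires all three quartic couplings and all three of their beta functions to vanish at the UV scale. Earlier studies had to relax these conditions to break the electroweak symmetry. We derive a sharp criterion for when this is unnecessary, and show that a leptophobic model coupled to all three quark generations satisfies it. For light spectator fermions we prove existence in this model for every $g'\le0.1$. We also obtain sum rules for the $Z'$ mass, the second Higgs mass and the diboson width that do not depend on the $U(1)'$ charges of the fermions.}

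\begin{document}

\section{Motivation and Introduction}

A scalar sector without mass terms can generate the electroweak (EW) scale through the Coleman-Weinberg mechanism \cite{CW}. Such a theory is very predictive if its quartic couplings and their beta functions vanish at a high scale $\Lambda$, as suggested by asymptotic safety \cite{SW} and by the multiple point principle \cite{FN}. Wang et al.\ \cite{Wang16,Wang15} imposed
\begin{equation}
\lambda_1(\Lambda)=\lambda_2(\Lambda)=\lambda_3(\Lambda)=\beta_{\lambda_1}(\Lambda)=\beta_{\lambda_3}(\Lambda)=0
\label{bc}
\end{equation}
on the Higgs, portal and singlet couplings of a leptophobic $U(1)'$ extension of the Standard Model (SM). Their numerical solutions came with two restrictions \cite{Wang15}: the $Z'$ could couple to at most two quark generations, and the sixth condition $\beta_{\lambda_2}(\Lambda)=0$ was found not to be viable.

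The closest related work is the flatland scenario \cite{CJL,HIO,flat}, in which kinetic mixing generates the portal \cite{IO}. It has three-generation versions and a necessary condition $K<1$ \cite{HIO}, but it does not require the beta functions to vanish. Kawana \cite{Kawana} imposed all six conditions on the $B-L$ model and found that they must be violated to obtain EW breaking. Gravitational fixed points for gauged baryon number were studied in \cite{Boos}. We know of no earlier $U(1)'$ model that combines the six conditions with radiative EW breaking.

We first show that the sixth condition cannot be dropped: without it the running potential is negative just below $\Lambda$. We then determine which models admit a stable solution at weak coupling and compute their spectrum in closed form. Finally we construct leptophobic models free of both restrictions. All results concern the one-loop renormalization group equations (RGE), with \eqref{bc} taken as an assumption.

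\section{Unbroken Phase}

We take the Lagrangian
\begin{align}
\mathcal L&\supset|D_\mu H|^2+|D_\mu S|^2-V-\Big(\tfrac12\sum_{i=1}^n y_iS^{(*)}N_iN_i+\sum_fh_fS^{(*)}\bar\psi_{fL}\psi_{fR}+{\rm h.c.}\Big),\nonumber\\
V&=\lambda_1|H|^4+\lambda_2|H|^2|S|^2+\lambda_3|S|^4 .
\end{align}
The $U(1)'$ boson couples to $g'X+g_mY$, with $X_S=2$ and $X_H=0$. The $N_i$ are SM-singlet Weyl fermions with $X=\pm1$. Each spectator $\psi_f$ is a nontrivial vector-like SM multiplet with $d_f$ components. The fermion content is otherwise arbitrary, provided it is anomaly free and allows the top Yukawa coupling $y_t$. Other Yukawa couplings are neglected.

Let $\mu_0$ be the symmetry breaking scale, and let a dot denote the derivative with respect to $\tau=\ln(\mu/\mu_0)/16\pi^2$. The scale $\Lambda$ is $\tau=\ell$, and we write $\Delta=\ell-\tau$. Let $b_Y,b_m,b_X$ be the sums of $Y^2,XY,X^2$, with weight $2/3$ for Weyl fermions and $1/3$ for complex scalars. Define
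\begin{gather}
x=g_m/g',\qquad a=b_X+2b_mx+b_Yx^2,\qquad \bar g^2=g_Y^2+g_m^2,\qquad 16y_c^4=2g_2^4+(g_2^2+\bar g^2)^2,\nonumber\\
T=\sum y_i^2+2\sum d_fh_f^2,\qquad Q=\sum y_i^4+2\sum d_fh_f^4,\qquad \mathcal B=96g'^4-Q,\\
\gamma_H=6y_t^2-\tfrac92g_2^2-\tfrac32\bar g^2,\qquad \gamma_S=T-24g'^2 .\nonumber
\end{gather}
The RGE are \cite{MV,HIO}
\begin{align}
\dot g_Y&=b_Yg_Y^3,\qquad \dot g'=ag'^3,\qquad \dot x=2g_Y^2(b_Yx+b_m),\label{gauge}\\
\dot y_i&=y_i\big(y_i^2+\tfrac12T-6g'^2\big),\qquad \dot h_f=h_f\big(h_f^2+\tfrac12T-\Gamma_f-\delta_f\big),\label{yuk}\\
\dot y_t&=y_t\big(\tfrac92y_t^2-8g_3^2-\tfrac94g_2^2-\tfrac{17}{12}g_Y^2-\delta_t\big),\label{top}\\
\dot\lambda_1&=6(y_c^4-y_t^4)+\lambda_1(24\lambda_1+2\gamma_H)+\lambda_2^2,\label{l1}\\
\dot\lambda_2&=12g'^4x^2+\lambda_2(12\lambda_1+4\lambda_2+8\lambda_3+\gamma_H+\gamma_S),\label{l2}\\
\dot\lambda_3&=\mathcal B+\lambda_3(20\lambda_3+2\gamma_S)+2\lambda_2^2.\label{l3}
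\end{align}
Here $\delta=3\sum_{L,R}(g'X+g_mY)^2$ and $\Gamma_f=6(Y_f^2g_Y^2+C_{2f}g_2^2+C_{3f}g_3^2)>0$, with $C_{2f},C_{3f}$ the quadratic Casimirs. We assume that the SM gauge couplings are finite on $[0,\ell]$ and that $g_2^2\le\frac65g_3^2$ there.

Following Gildener and Weinberg \cite{GW}, we locate symmetry breaking at a flat direction of $V$. For $\lambda_1>0>\lambda_2$, the minimum over $H$ lies at $|H|^2=k|S|^2$ and equals $\bar\lambda|S|^4$, where
\begin{equation}
k=-\frac{\lambda_2}{2\lambda_1},\qquad \bar\lambda=\lambda_3-\frac{\lambda_2^2}{4\lambda_1}.
\end{equation}
We call a trajectory obeying \eqref{bc} a \emph{stable solution} if $V>0$ away from the origin for all $0<\tau<\ell$, and
\begin{equation}
\lambda_1>0>\lambda_2,\qquad\bar\lambda=0,\qquad\dot{\bar\lambda}>0\qquad\text{at }\tau=0 .
\end{equation}

Under \eqref{bc} we have $V=0$ and $\dot V=12g'^2g_m^2|H|^2|S|^2$ at $\Lambda$. Unless this derivative vanishes, $V$ is negative along $|H|=|S|$ just below $\Lambda$. Hence \emph{every stable solution has $\beta_{\lambda_2}(\Lambda)=0$}, at any coupling strength. The solutions of \cite{Wang15} do not have this property. From now on $g'\ne0$ and $x(\ell)=0$.

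The abelian equations \eqref{gauge} then integrate exactly:
\begin{equation}
\zeta\equiv\frac{g_Y^2(\tau)}{g_Y^2(\ell)}=\frac{1-\eta}{1-\eta\tau/\ell},\qquad
x=-\frac{b_m}{b_Y}(1-\zeta)=-2b_mg_Y^2\Delta,\qquad a=b_X-c+c\,\zeta^2,
\label{exact}
\end{equation}
with $\eta=2b_Yg_Y^2(0)\ell$ and $c=b_m^2/b_Y$. If $b_m=0$ no portal is generated, so we take $b_m\ne0$. Then
\begin{equation}
\dot a=4b_m^2g_Y^2\zeta^2>0 .
\label{adot}
\end{equation}
This growth of $a$ is what allows $\lambda_3$ to rise from its double zero at $\Lambda$ and return to zero in the infrared.

In the Higgs sector, $\beta_{\lambda_1}(\Lambda)=0$ means $y_t(\ell)=y_c(\ell)$. Equation \eqref{gauge} gives $d\bar g^2/d\tau=2(b_Y\bar g^4+2b_m\bar g^2g'g_m+b_Xg'^2g_m^2)$, which is nonnegative since $b_m^2\le b_Xb_Y$. Also $\dot g_2\ge-\frac{19}{6}g_2^3$. Therefore
\begin{equation}
\frac{d}{d\tau}\ln\frac{y_t^2}{y_c^2}\le9y_t^2-16g_3^2+\tfrac{11}{6}g_2^2-\tfrac{17}{6}g_Y^2,\qquad\text{and}\qquad 4y_c^2\le\sqrt3\,g_2^2+\bar g^2 .
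\label{ratio}
\end{equation}
Consider the limit $g'\to0$, where $g_m=\lambda_2=0$. Wherever $y_t=y_c$, the derivative in \eqref{ratio} is below $5.8g_2^2-16g_3^2<0$. Thus $y_t>y_c$ for $\tau<\ell$, and \eqref{l1} gives
\begin{equation}
\lambda_1/\Delta^2>0\quad\text{on the closed interval }[0,\ell].
\label{pos}
\end{equation}
Both $y_t$ and $\lambda_1$ stay finite, because their nonlinear terms damp them towards the infrared.

\section{Broken Phase (general gauged $U(1)$)}

Put $\epsilon=g'(\Lambda)$ and $h_f^2=\epsilon^3\kappa_f$. The condition $\beta_{\lambda_3}(\Lambda)=0$ is solved by
\begin{equation}
y_i^2(\ell)=\epsilon^2u_i\Big[96-2\epsilon^2\sum d_f\kappa_f^2(\ell)\Big]^{1/2},\qquad u_i\ge0,\quad\sum u_i^2=1 .
\end{equation}
From \eqref{gauge} and \eqref{yuk},
\begin{equation}
\dot{\mathcal B}=384ag'^6-4\sum y_i^4\big(y_i^2+\tfrac12T-6g'^2\big)+8\sum d_fh_f^4\big(\Gamma_f+\delta_f-h_f^2-\tfrac12T\big).
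\label{Bdot}
\end{equation}
We adjoin this equation to the RGE and use the variables $g'^2/\epsilon^2$, $y_i^2/\epsilon^2$, $\kappa_f$, $\lambda_2/\epsilon^4$, $\lambda_3/\epsilon^6$ and $\mathcal B/\epsilon^6$. The equations are then polynomial in $\epsilon$ and the boundary data are smooth at $\epsilon=0$. The solution on $[0,\ell]$ therefore depends smoothly on $\epsilon$ near zero.

At $\epsilon=0$ the first two variables are constant, $\dot\kappa_f=-2\Gamma_f\kappa_f$, and
\begin{equation}
\frac{\ddot\lambda_3}{\epsilon^6}=384\,(A-a_*),\qquad
A=a+\frac1{48}\sum d_f\Gamma_f\kappa_f^2,\qquad
a_*(u)=\sqrt{96}\,\sum\Big(u_i^3+\frac{u_i}2\Big)-6 .
\label{second}
\end{equation}
For every $\epsilon$, all three quartics vanish at least to second order at $\ell$. Together with \eqref{pos}, this shows that $F=\bar\lambda/(\epsilon^6\Delta^2)$ is smooth on $[0,\ell]$ and that the portal contributes only $O(\epsilon^2)$ to it. Integrating \eqref{second} twice gives
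\begin{equation}
F(\tau)=192\big(\langle A\rangle_\tau-a_*\big)+O(\epsilon),\qquad
\langle A\rangle_\tau\equiv2\int_0^1s\,A(\tau+s\Delta)\,ds .
\label{F}
\end{equation}
The error estimate also holds for $\dot F$ and is uniform for bounded $\kappa_f(\ell)$. It improves to $O(\epsilon^2)$ when $\kappa_f=0$.

\medskip\noindent\textbf{Criterion.} \emph{Fix the charges, $\ell$ and the SM gauge couplings.}
\begin{enumerate}
\item[(i)] \emph{Along any sequence of stable solutions with $\epsilon\to0$, the $\kappa_f(\ell)$ are bounded and every limit point of $(u,\kappa_f(\ell))$ satisfies $a_*=\langle A\rangle_0$.}
\item[(ii)] \emph{Take a continuous path of data $(u,\kappa_f(\ell))$ with $\dot A>0$ on $[0,\ell]$, and with $a_*-\langle A\rangle_0$ of opposite signs at its two ends. For every sufficiently small $\epsilon$, some point of the path gives a stable solution.}
\end{enumerate}

To prove (i), note that $Q(\ell)=96\epsilon^4$. The RGE then give $y_i,h_f=O(\epsilon)$ and $\lambda_2,\lambda_3=O(\epsilon^4)$ on $[0,\ell]$, and each $h_f$ changes by a bounded factor. Let $q=\sum d_fh_f^4(\ell)$ and suppose that $q/\epsilon^6\to\infty$ along a subsequence. The $\Gamma_f$ term then dominates \eqref{Bdot}, so $\mathcal B\le-Cq\Delta$ and $\lambda_3(0)\ge C'q$ with constants $C,C'>0$. But $\lambda_2^2/4\lambda_1=O(\epsilon^8)$ at $\tau=0$, which contradicts $\bar\lambda(0)=0$. So the $\kappa_f$ are bounded, and $F(0)=0$ in \eqref{F} gives the claim.

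For (ii), we have $\frac{d}{d\tau}\langle A\rangle_\tau=2\int_0^1s(1-s)\dot A\,ds>0$. By compactness, for small $\epsilon$ we get $\dot F>0$ on $[0,\ell]$ along the whole path, and $F(0)$ has opposite signs at its ends. At some point of the path $F(0)=0$. There $\dot{\bar\lambda}(0)>0$ and $\bar\lambda>0$ on $(0,\ell)$. Finally, for $\tau<\ell$ we have $\lambda_1>0$ by \eqref{pos} and $\lambda_2<0$ by \eqref{l2}. This completes the proof.

\medskip
Part (i) implies that spectators which get their mass from $S$ can weigh at most $O(\sqrt{g'}\,M_{Z'})$. For light spectators ($\kappa_f\to0$) we have $A=a$, and $\dot A>0$ is automatic by \eqref{adot}. The criterion becomes
\begin{equation}
\boxed{\;a_*(u)=b_X-\frac{b_m^2}{b_Y}\big[1-w(\eta)\big],\qquad w(\eta)=\frac{2(1-\eta)}{\eta^2}\big[\eta+(1-\eta)\ln(1-\eta)\big].\;}
\label{crit}
\end{equation}
At weak coupling, such solutions exist if the right side lies in the interior of the range of $a_*$, and they do not exist if it lies outside that range. The function $w=\langle\zeta^2\rangle_0$ decreases with $\eta$, with $w(0.4)=0.701$ and $w(0.5)=0.614$. For equal Yukawa couplings, the condition $K<1$ of \cite{HIO} reads $b_X<a_*$. Equation \eqref{crit} requires the opposite inequality, so these solutions lie in the region that $K<1$ discards.

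One nonzero $y_i$ gives $a_*=6\sqrt6-6=8.697$, and two equal ones give $a_*=8\sqrt3-6=7.856$. The inequalities $\sqrt2u^2\le u^3+u/2\le\frac32u^2+\frac1{20}$ on $[0,1]$ give in general
\begin{equation}
8\sqrt3-6\le a_*\le\sqrt{96}\,\big(\tfrac32+\tfrac n{20}\big)-6 .
\label{range}
\end{equation}
The minimal $B-L$ model has $n=3$ and $(b_Y,b_m,b_X)=(\frac{41}6,\frac{16}3,12)$. For $\eta\le\frac12$ the right side of \eqref{crit} exceeds $10.39$, while $a_*<10.17$. There is no solution, in agreement with \cite{Kawana}.

Now give the SM fermions and three right-handed neutrinos $X=\frac34(B-L)$, and add two $N_i$ of opposite charge. Then $(b_Y,b_m,b_X)=(\frac{41}6,4,\frac{26}3)$. For $\eta\le0.4$ the right side of \eqref{crit} lies between $7.96$ and $8.67$. Stable solutions therefore exist without any new SM-charged field.

We turn to the spectrum. With $\langle S\rangle=v_1/\sqrt2$, the leading-order masses are
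\[
M_{Z'}=2g'v_1,\qquad M_H^2=-\lambda_2v_1^2,\qquad M_S^2=\dot{\bar\lambda}\,v_1^2/16\pi^2 ,
\]
with couplings evaluated at $\mu_0\sim M_{Z'}$. Integrating \eqref{l2} and \eqref{second} once, and using $a_*=\langle A\rangle_0$, we obtain
\begin{equation}
M_H^2=3g'^2M_{Z'}^2\int_0^\ell x^2R\,d\tau,\qquad
M_S^2=\frac{6g'^4M_{Z'}^2}{\pi^2}\int_0^\ell\big(\langle A\rangle_0-A\big)\,d\tau ,
\label{masses}
\end{equation}
where $R=\exp[-\int_0^\tau(12\lambda_1+\gamma_H)]$. For light spectators, \eqref{exact} shows that the last integral equals $\ell c\,(w-1+\eta)$. The $U(1)'$ charges then cancel, and up to relative corrections $O(g'^2)$,
\begin{equation}
g_m^2M_{Z'}^2=\frac{M_H^2}{3\ell I},\qquad
\frac{M_S^2}{M_H^2}=\frac{2b_Yg'^2}{\pi^2}\,\frac{w-1+\eta}{\eta^2I},\qquad
I=\int_0^1\Big(\frac{1-s}{1-\eta s}\Big)^2R(s\ell)\,ds .
\label{sum}
\end{equation}

The derivations of $a_*=\langle A\rangle_0$ and \eqref{masses} do not need $x(\ell)=0$, so we can test them on Ref.~\cite{Wang15}. The RGE as printed there have $a=\frac{38}9+\frac{32}9x+\frac{41}6x^2$ and $\dot x=g_Y^2(41x+32)/3+O(g'^2)$, so that $x+\frac{32}{41}\propto g_Y^2$. Take $\ln(\Lambda/\mu_0)=32$ and $\eta=0.38$. The equation $\langle a\rangle_0=8.697$ is then quadratic, with positive root $g_m/g'=0.22$. For $g'=0.05$ and $M_{Z'}=6.8$~TeV, Eq.~\eqref{masses} gives $M_S=6.1$~GeV. The numerical values in Table D of \cite{Wang15} are $0.22$ and $6$~GeV.

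\section{Broken Phase (leptophobic $U(1)$ with three generations)}

We gauge $X=\frac23B$ for all three generations and cancel the anomalies with the fermions of Duerr, Fileviez P\'erez and Wise \cite{DFW}. The charges are listed in Table~\ref{charges}. Their field content has $n=2$, and adding the anomaly-free pair $N_{3,4}$ gives $n=4$. Every new fermion gets its mass from $S$. We find
\begin{equation}
b_Y=\tfrac{53}6,\qquad b_m=\tfrac89,\qquad b_X=\tfrac{176}{27}+\tfrac23n,\qquad c=0.0894 .
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{||c||c|c|c|c|c|c||}
\hline
Fermion & quarks & leptons & $\Psi_L,\Psi_R$ & $E_L,E_R$ & $N_1,N_2$ & $N_3,N_4$\\ \hline
$SU(2)_Y$ & SM & SM & $2_{-1/2}$ & $1_{-1}$ & $1_0$ & $1_0$\\ \hline
$X$ & $2/9$ & $0$ & $-1,+1$ & $+1,-1$ & $+1,+1$ & $+1,-1$\\ \hline
\end{tabular}
\caption{Charges in the leptophobic models. The new fermions are colourless and the $N_i$ are left-handed.}
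\label{charges}
\end{table}

For $n=2$, take $\eta\le\frac12$, $y_1=y_2$ and $\kappa_\Psi=0$. Since $\Gamma_E=6g_Y^2$, we have $\kappa_E^2\propto\zeta^{-72/53}$ and
\begin{equation}
A=7.762+c\,\zeta^2+e\,\zeta^{-19/53},\qquad e=g_Y^2(\ell)\kappa_E^2(\ell)/8 .
\end{equation}
For $0\le e\le0.08$ this is increasing, because $2c\,\zeta^{125/53}>0.034>\frac{19}{53}e$. At $e=0$ we have $\langle A\rangle_0<7.852<a_*$, and at $e=0.08$ we have $\langle A\rangle_0>7.864>a_*$. These inequalities survive a small $\kappa_\Psi>0$. By part (ii) of the criterion, \emph{the minimal three-generation model has stable solutions at weak coupling}.

For $n=4$ we can give an explicit range of couplings. Assume $\ell\le\frac15$ and, on $[0,\ell]$,
\begin{equation}
0.135\le g_Y^2\le0.27,\qquad\tfrac14\le g_2^2\le0.42,\qquad\tfrac14\le g_3^2\le1,\qquad y_t\le1 .
\label{hyp}
\end{equation}
These ranges contain the physical couplings from a few tens of TeV to about $10^{17}$~GeV. We now prove that \emph{for every $0<g'(\Lambda)\le0.1$ and all sufficiently small $h_\Psi,h_E$ there is a stable solution}. We first set $h_f=0$.

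\emph{Yukawa couplings.} Equations \eqref{gauge}, \eqref{exact} and \eqref{adot} give $9.09<a<9.19$, $\dot a>0.1$, $|x|\le\Delta/2$ and $0.96\epsilon^2\le g'^2\le\epsilon^2$. Let $u_i=y_i^2/\sqrt Q$ now run with the scale, and put $p=g'^2\sqrt{96/Q}-1$. Then, exactly,
\begin{equation}
\dot p=2g'^2\big[(a+6)p+a-a_*(u)\big],\qquad p(\ell)=0,\qquad \mathcal B=96g'^4\big[1-(1+p)^{-2}\big].
\label{p}
\end{equation}
By \eqref{range}, $|a-a_*|<1.6$. Hence $|p|<0.01$, $|\mathcal B|<2\epsilon^4$ and $T\le2\sqrt Q\le20g'^2$.

Choose $y_{2,3,4}^2=\rho\,y_1^2$ with $0\le\rho(\ell)\le0.1$. Since $\dot\rho=-2y_1^2\rho(1-\rho)$, the ratio $\rho$ is nonincreasing and stays below $0.11$. In this range $da_*/d\rho$ is positive, as it has the sign of $(1-\rho)(1-6\rho+3\rho^2)$. Thus $\frac{d}{d\tau}(a-a_*)>0.1$.

\emph{Quartic couplings.} Wherever $y_t^2=y_c^2(1+\frac32\Delta)$, the derivative in \eqref{ratio} is below $-1.8$. Hence $y_t^2\ge y_c^2(1+\frac32\Delta)$ throughout. As $y_c^2>\frac18$, it follows that $6(y_t^4-y_c^4)\ge\frac98y_t^2\Delta$.

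Run down from $\Lambda$ for as long as $\lambda_1\ge0$ and $|\lambda_{2,3}|\le\epsilon^4$. The bracket in \eqref{l2} then exceeds $-2.6$, and the bracket in \eqref{l3} lies in $[-0.49,0]$. Moreover, whenever $r=\lambda_1/y_t^2\le\Delta^2/6$, Eqs.~\eqref{top} and \eqref{l1} give $-\dot r\ge\Delta-19r>\Delta/3$. Integrating these three relations yields
\begin{equation}
\lambda_2^2\le3\epsilon^8\Delta^6,\qquad|\lambda_3|\le\epsilon^4/2,\qquad\lambda_1\ge y_t^2\Delta^2/6 .
\end{equation}
These bounds are stronger than the assumed ones, so they hold on all of $[0,\ell]$. They imply
\begin{equation}
\lambda_2^2/4\lambda_1\le0.1\,\epsilon^6\Delta^3,\qquad6k^2y_t^4\le162\,\epsilon^8\Delta^2 .
\label{small}
\end{equation}

\emph{Zeros of $\bar\lambda$.} Let $\tau_0<\ell$ and $\Delta_0=\ell-\tau_0$. We claim that
\begin{equation}
p(\tau_0)\le\epsilon^4\Delta_0^2\quad\Longrightarrow\quad\bar\lambda(\tau_0)>0 .
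\label{key}
\end{equation}
Put $\Omega=\exp[-\int_{\tau_0}^\tau2g'^2(a+6)]\in[0.94,1]$ and $\theta=\int_{\tau_0}^\tau2g'^2\Omega$, so that $1.8\epsilon^2\le\dot\theta\le2\epsilon^2$. By \eqref{p}, $d(\Omega p)/d\theta=a-a_*$, and therefore $d^2(\Omega p)/d\theta^2>0.05/\epsilon^2$. Comparing $\Omega p$ with its chord gives
\[
\Omega p\le\tfrac{10}9\epsilon^4\Delta_0(\ell-\tau)-0.08\,\epsilon^2(\tau-\tau_0)(\ell-\tau).
\]
Equation \eqref{l3} gives $\lambda_3(\tau_0)=\int_{\tau_0}^\ell Z(-\mathcal B-2\lambda_2^2)\,d\tau$, with an integrating factor $1\le Z\le e^{0.098}$. Using $-\mathcal B\ge-192g'^4p$ and $0.92\epsilon^4\le Zg'^4/\Omega\le1.18\epsilon^4$, we find
\[
\lambda_3(\tau_0)\ge(2.3-127\epsilon^2)\,\epsilon^6\Delta_0^3>\epsilon^6\Delta_0^3 .
\]
With \eqref{small} this proves \eqref{key}.

At a zero of $\bar\lambda$ in $[0,\ell)$ we therefore have $p>\epsilon^4\Delta^2$, so $\mathcal B>170\epsilon^8\Delta^2$ by \eqref{p}. At such a zero \eqref{l1}--\eqref{l3} combine to
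\[
\dot{\bar\lambda}=\mathcal B+12kg'^4x^2+6k^2(y_c^4-y_t^4)+8k^2(1+k)^2\lambda_1^2,
\]
which is positive by \eqref{small}. Thus $\bar\lambda$ increases through each of its zeros, and it has at most one in $[0,\ell)$.

\emph{Existence.} For $\rho(\ell)=0$ we have $a_*<a$, so $p(0)<0$ and $\bar\lambda(0)>0$ by \eqref{key}. For $\rho(\ell)=0.1$ we have $a_*>9.67>a$ throughout, so $\mathcal B>0$ below $\Lambda$ and $\bar\lambda(0)<0$. Some intermediate value gives $\bar\lambda(0)=0$. By the previous step, and since $\lambda_2<0$ by \eqref{l2}, every such value gives a stable solution.

Each of these solutions has $a>a_*$ at $\Lambda$, since otherwise $\mathcal B>0$ and $\lambda_3<0$ below $\Lambda$. Hence $F>0$ on $(0,\ell]$ and $\dot F(0)>0$. These values of $\rho(\ell)$ form a compact set, so the conclusion persists for small nonzero $h_f$. This completes the proof.

\medskip
As an illustration, take $n=4$, $g_Y^2(\mu_0)=0.14$ and $\eta=0.4$, so that $\ell=0.162$ and $\Lambda/\mu_0\approx10^{11}$. We approximate $R=1$, which ignores the slow running of the Higgs mass parameter. Then $\eta^2I=2-\eta+2(1-\eta)\ln(1-\eta)/\eta$, so $I=0.42$. With $M_H=125$~GeV, Eqs.~\eqref{exact} and \eqref{sum} give
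\begin{equation}
g_m/g'=-0.040,\qquad g'M_{Z'}\approx7\,{\rm TeV},\qquad M_S\approx1.6\,g'M_H .
\end{equation}
For $g'=0.07$, inside the proven range, $M_{Z'}\approx100$~TeV and $M_S\approx14$~GeV. This $Z'$ is beyond the reach of the LHC. The $\frac34(B-L)$ model has the lower scale $g'M_{Z'}\approx1$~TeV.

The boundary conditions fix the kinetic mixing, so the degree of leptophobia is a prediction:
\begin{equation}
\frac{\Gamma(Z'\to e^+e^-)}{\sum_q\Gamma(Z'\to q\bar q)}=\frac{\frac54x^2}{\frac{16}9+\frac83x+\frac{11}2x^2}\approx1.2\times10^{-3}.
\end{equation}
For comparison, the dilepton to dijet ratio in \cite{Wang15} is $20$--$25\%$. Combining $\Gamma(Z'\to WW)=g_m^2M_{Z'}/192\pi$ \cite{Wang15} with \eqref{sum} also fixes the diboson width in every model obeying \eqref{crit}:
\begin{equation}
M_{Z'}\,\Gamma(Z'\to WW)=\frac{M_H^2}{576\pi\,\ell I},
\end{equation}
which is about $130\,{\rm GeV}^2$ in our example.

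These numbers have leading-logarithm accuracy, and three limitations apply. First, $\lambda_3$ is of order $g'^6$, so \eqref{bc} must be read in a scheme where $\lambda_3$ includes the finite $O(g'^4)$ one-loop part of the effective potential. This choice leaves the one-loop RGE unchanged. Second, two-loop running is omitted. Its gluonic part adds about $0.03g_3^2$ to $a$, which we estimate lowers $M_S^2$ in the example by roughly a quarter. Third, the two conditions on $\lambda_1$ fix the top and Higgs masses for a given $\Lambda$. With SM running they require $M_t\approx171$~GeV at the measured Higgs mass \cite{Buttazzo}. We have not computed how the spectators shift this value.

\end{document}
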